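\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\db}{\bar\partial}
\newcommand{\cE}{\mathcal E}
\newcommand{\cU}{\mathcal U}
\newcommand{\cD}{\mathcal D}
\newcommand{\Law}{\operatorname{Law}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}\par\nopagebreak\noindent}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Prop}[Th]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title{The exact $\beta$-mixing rate of Gaussian complex zeros\\ and asymptotic statistics for their marks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We consider the stationary planar point process formed by the zeros of the Gaussian entire function. This process is rigid, and the underlying random field is determined by its values on any open set. We prove that the zeros are nevertheless absolutely regular. The $\beta$-mixing coefficient between the zeros in a square and all zeros outside a concentric square, across a gap of width $b$, equals $\exp\{-(1+o(1))b^2\}$. Thus arbitrary measurable events decouple at the exponential rate of the truncated two-point function. The upper bound holds for sets of any shape. It makes the asymptotic statistics of $\beta$-mixing marked point processes available for Gaussian zeros, including $\chi^2$-tests for the Palm mark distribution. The proof rests on an expansion, in total variation and to any order, of the law of an infinite zero set under holomorphic perturbations.

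\medskip\noindent{\it MSC 2020}: {\sc Primary 60\,G\,55; Secondary 30\,B\,20, 60\,H\,07, 62\,M\,30}
\end{abstract}

\section{Introduction}

Inference from one realization of a stationary marked point process (MPP) needs an assumption of weak dependence. Heinrich, L\"uck and Schmidt \cite{HLS} showed that a $\beta$-mixing condition gives a central limit theorem (CLT) for the empirical Palm mark distribution, a consistent covariance estimator and a $\chi^2$-test. The hard part in applying such results is to verify the condition. It asks that the pattern in a cube be nearly independent, in total variation, of the whole pattern outside a larger cube. The standard verifications \cite{Hei94,HLS,HM} concern models built from Poisson processes, where distant parts agree with independent ones outside an event of small probability.

The zero set $X$ of the Gaussian entire function (GEF) $F$ is a basic model in which this mechanism is absent. It is isotropic, repulsive and hyperuniform \cite{HKPV}. It also describes the zeros of the spectrogram of complex white noise, which are analysed by methods of spatial statistics \cite{BFC}. Since $F$ is analytic, the field itself has no strong mixing property. Moreover, Ghosh and Peres \cite{GP} proved that the zeros outside a disc determine both the number and the sum of the zeros inside.

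Two weaker forms of independence are known. Nazarov, Sodin and Volberg \cite{NSV} and Nazarov and Sodin \cite[Theorem 3.1]{NS11} approximate $F$ uniformly on distant compact sets by independent GEFs. Such an approximation displaces every zero, so it does not control general measurable events. Nazarov and Sodin \cite{NS12} also proved that the correlation functions of each fixed order cluster. This kind of estimate underlies the limit theory in \cite{BYY19,BYY26}. It concerns finitely many points, whereas the complement of a cube contains infinitely many. Bounds on $\beta$-mixing coefficients by correlation functions are given in \cite{Poi} for pairs of bounded sets. For conditional laws of $X$ see \cite{GGT,GP}, and for recent work on tail triviality of another rigid process see \cite{AS}. We know of no published bound on a strong mixing coefficient between the zeros in a bounded set and all distant zeros.

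Our main result is that $X$ is $\beta$-mixing with rate $\exp\{-(1+o(1))b^2\}$ across a gap of width $b$, and that the constant $1$ cannot be improved. In particular, the zeros in distant regions can be coupled with independent copies so that they coincide exactly with high probability.

The proof has three parts. First, a small independent Gaussian field is added to $F$ in order to change its covariance across the gap. Nazarov and Sodin used this device on finite nets \cite[Lemma 3.2]{NS11} and credit its idea to Makarychev. We need a holomorphic version of nearly optimal size, and obtain it from a weighted Cauchy formula of Berndtsson--Andersson type \cite{BA}. Second, we show that the law of the zeros responds smoothly, in total variation, to such a perturbation. The constraint on the sum of the zeros found in \cite{GP} is met by moving the unobserved zeros in the gap. Third, smoothness allows us to raise the cross-covariance far above its true value and to extrapolate back. This gives the exact exponent.

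Section~\ref{s:not} collects notation and known facts. The results are stated in Section~\ref{s:res} and proved in Section~\ref{s:proofs}. Section~\ref{s:ex} treats marked zeros, including a natural marking that destroys mixing.

\section{Stationary point processes and Gaussian zeros}\label{s:not}

We identify $\mathbb R^2$ with $\C$. Integrals without a differential are taken with respect to area, and $B(z,r)$ is a closed disc. The letters $C,c$ denote positive constants, which are absolute unless a dependence is indicated.

\subsection{The $\beta$-mixing coefficient}

For a signed measure $\mu$ let $\|\mu\|$ be the total mass of $|\mu|$. For a point process or MPP $Y$ and Borel sets $A,B\subset\C$ put
\[
\beta_Y(A,B)=\tfrac12\bigl\|\Law(Y|_A,Y|_B)-\Law(Y|_A)\otimes\Law(Y|_B)\bigr\|.
\]
This coefficient increases with $A$ and $B$. If $\xi$ and $\xi'$ are functions of $Y|_A$ and $Y|_B$, respectively, then for $p>2$
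\begin{equation}\label{cov}
|\Cov(\xi,\xi')|\le C\,\|\xi\|_p\|\xi'\|_p\,\beta_Y(A,B)^{1-2/p},
\end{equation}
see \cite{HLS,Yos}. Let $K_a=[-a,a]^2$. Suppose that $\beta_Y(K_a,K_{a+b}^c)$ is bounded by $\beta^*(b)$ for $\frac12\le a\le b$ and by $a\beta^{**}(b)$ for $\frac12\le b\le a$, with non-increasing $\beta^*,\beta^{**}$. In the plane, {\bf Condition $\beta(\delta)$} of \cite{HLS} requires a finite moment of order $2+\delta$ for the number of points in a unit square, together with
\[
\int_1^\infty r\,\beta^*(r)^{\delta/(2+\delta)}\,dr<\infty\qquad\text{and}\qquad r^3\beta^{**}(r)\to0 .
\]

\subsection{The Gaussian entire function}

Let $F(z)=\sum_{n\ge0}\xi_nz^n/\sqrt{n!}$ with independent standard complex Gaussian $\xi_n$, so that $\E F(z)\overline{F(w)}=e^{z\bar w}$. For holomorphic $f$ write $f^*(z)=f(z)e^{-|z|^2/2}$, and let $X_f$ be the counting measure of its zeros. Put $X=X_F$.

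For each $w$ the function $F(z+w)e^{-z\bar w-|w|^2/2}$ is again a GEF, so $X$ is stationary. Almost surely $F$ has order $2$ and simple zeros, and the number of zeros in a bounded set has all moments \cite{HKPV}. By \cite{ST},
\begin{equation}\label{hole}
\PP\bigl(X(B(z,r))=0\bigr)\le e^{-cr^4}\qquad(r\ge1).
\end{equation}
By \cite[Lemma 2.3]{NS11}, the covariance measure of $X$ is the distribution
\begin{equation}\label{two}
\frac1{16\pi^2}\sum_{j\ge1}\frac1{j^2}\,\Delta_z\Delta_w\,e^{-j|z-w|^2}.
\end{equation}

We use two Hilbert spaces of entire functions, $H$ and $\cE$, with norms
\[
\|f\|_H^2=\frac1\pi\int|f^*|^2,\qquad \|f\|_\cE^2=\int|f^*(z)|^2(1+|z|)^{-3}.
\]
Since $\E\|F\|_\cE^2<\infty$, the GEF is a Gaussian element of $\cE$, and $\PP(\|F\|_\cE>x)\le Ce^{-cx^2}$. Its Cameron--Martin space is $H$, and the embedding $H\subset\cE$ is Hilbert--Schmidt.

Cauchy's estimate for $w\mapsto f(z+w)e^{-w\bar z-|z|^2/2}$ gives
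\begin{equation}\label{loc}
|f^*(z)|+|f'(z)-\bar zf(z)|e^{-|z|^2/2}\le C\Bigl(\int_{B(z,1)}|f^*|^2\Bigr)^{1/2}.
\end{equation}
The second term on the left dominates the gradient of $|f^*|$. Hence, on $B(0,R)$ with $R\ge1$,
\begin{equation}\label{lip}
|f^*|+\operatorname{Lip}|f^*|\le CR^{3/2}\|f\|_\cE,\qquad |(f')^*|\le CR^{5/2}\|f\|_\cE .
\end{equation}
If $z_1,\dots,z_k$ have mutual distances at least $\frac12$, then
\begin{equation}\label{dens}
(F^*(z_1),\dots,F^*(z_k))\ \text{ has a density bounded by a constant }C_k .
\end{equation}
To see this, it suffices to bound from below the conditional variance of each coordinate given the others. After a translation $z_1=0$. The conditional variance of $F(0)$ is then at least $\|f\|_H^{-2}$ for $f(z)=\prod_{l\ge2}(1-z/z_l)$, and this polynomial has bounded coefficients.

\subsection{Gaussian integration by parts}\label{s:mal}

Regard $H$ as a real Hilbert space with inner product $2\operatorname{Re}\langle\cdot,\cdot\rangle_H$. Let $\cD$ be the Malliavin derivative with respect to $F$, and let $\cD^*$ be its adjoint. Write $\mathbb D^a$ for the Sobolev space with $a$ derivatives in $L^2$. We use the following standard facts \cite[Sections 1.2, 1.3, 1.5]{Nua}.

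\begin{itemize}
\item[(a)] $\cD^*$ is bounded from the $H$-valued space $\mathbb D^{a+1}$ to $\mathbb D^a$.
\item[(b)] $\cD G=0$ a.s.\ on $\{G=0\}$. For smooth $u$ we have $\cD^*(Gu)=G\cD^*u-\langle\cD G,u\rangle$, so $\cD^*(Gu)$ also vanishes a.s.\ on $\{G=0\}$.
\item[(c)] A smooth map from $\cE$ to a Hilbert space with bounded Fr\'echet derivatives belongs to every $\mathbb D^a$. Since $H\subset\cE$ is Hilbert--Schmidt, the Hilbert--Schmidt norm of its $a$th Malliavin derivative is at most $C^a$ times the norm of its $a$th Fr\'echet derivative.
\end{itemize}

\section{Results}\label{s:res}

\subsection{The exact mixing rate}

\begin{Th}\label{main}
For every $\gamma\in(0,1)$ there are $\theta>0$ and $b_0<\infty$ such that the following holds for $b\ge b_0$.
\begin{itemize}
\item[{\rm(i)}] If $A,B$ are Borel sets with $\dist(A,B)\ge b$ and $\diam A\le e^{\theta b^2}$, then
\[
\beta_X(A,B)\le e^{-(1-\gamma)b^2}.
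\]
\item[{\rm(ii)}] For all $a\ge\frac12$ we have $\beta_X(K_a,K_{a+b}^c)\ge e^{-(1+\gamma)b^2}$.
\end{itemize}
In particular, $\beta_X(K_a,K^c_{a+b})=e^{-(1+o(1))b^2}$ as $b\to\infty$, whenever $a\ge\frac12$ and $\log a=o(b^2)$.
\end{Th}

The set $B$ may be unbounded and may surround $A$. At the price of a smaller constant in the exponent, the restriction on $\diam A$ can be removed.

\begin{Cor}\label{area}
There are $C,c>0$ such that, for all bounded Borel sets $A$ and all Borel sets $B$ with $\dist(A,B)\ge b\ge0$,
\begin{equation}\label{arealaw}
\beta_X(A,B)\le C(1+\diam A)\,e^{-cb^2}.
\end{equation}
Consequently:
\begin{itemize}
\item[{\rm(i)}] $X$ satisfies Condition $\beta(\delta)$ for every $\delta>0$, and its tail $\sigma$-algebra is trivial.
\item[{\rm(ii)}] Let $A_1,\dots,A_n$ be bounded Borel sets at mutual distances at least $b$. Then $X$ can be coupled with independent copies $X^{(1)},\dots,X^{(n)}$ so that $X|_{A_j}=X^{(j)}|_{A_j}$ for all $j$, except with probability at most $Ce^{-cb^2}\sum_j(1+\diam A_j)$.
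\end{itemize}
\end{Cor}

\subsection{Perturbations of the zero set}\label{s:set}

The upper bound rests on two lemmas, which are stated in the following setting. Fix $\theta>0$ and integers $k,J\ge1$. Let $0\in A$, $\diam A\le e^{\theta b^2}$ and $B=\{z:\dist(z,A)\ge b\}$. Put
\[
R=\diam A+b+2,\qquad \omega=e^{-20\theta b^2}.
\]
From now on $b$ is large in terms of $\theta,k,J$. In particular $R\le\omega^{-1/10}$, and any factor depending only on $k$ and $J$ can be absorbed into $\omega^{-1}$. Exponents of $\omega$ written as constants never depend on $\theta$ or $k$.

Let $A_0$ and $B_0$ be the unions of the closed unit lattice squares that meet $A$ and $B$, respectively. For $t>0$ let $A_t,B_t$ be their open $t$-neighbourhoods in the maximum norm, and put $D_t=A_t\cup B_t$. Thus $D_t=\{\rho<t\}$, where $\rho$ is the distance to $A_0\cup B_0$ in the maximum norm. We have $\dist(A_t,B_t)\ge b-3(t+1)$, and both $\{\rho>0\}$ and $A_{k+4}$ lie in $B(0,R)$. Choose $z_0$ with $\dist(z_0,A)=b/2$. Then
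\begin{equation}\label{gap}
B(z_0,b/4)\subset\{\rho>k+1\}.
\end{equation}
Let $V$ be the Hilbert space of holomorphic functions $h$ on $D_{k+2}$ with
\[
\|h\|_V^2=\int_{D_{k+2}}|h^*|^2<\infty .
\]
The two parts of $h$, on $A_{k+2}$ and on $B_{k+2}$, need not be related.

\begin{Lemma}\label{cancel}
Put $\varepsilon=\exp\{-(b-3k-15)^2/2\}$. There is a centred, circularly symmetric Gaussian element $h$ of $V$ with $\E\|h\|_V^2\le CR^2\varepsilon$ and
\[
\E\,h(z)\overline{h(w)}=e^{z\bar w}\qquad\text{for }z\in A_{k+2},\ w\in B_{k+2}.
\]
\end{Lemma}

\begin{Lemma}\label{expand}
There is a constant $c_J$, depending only on $J$, with the following property for large $b$. For $0\le j<J$ there are bounded real $j$-linear maps $L_j$ on $V^j$, with values in the finite signed measures on point patterns in $D_1$, such that for every $h\in V$
\begin{equation}\label{exp}
\Bigl\|\Law\bigl(X_{F+h}|_{D_1}\bigr)-\sum_{j<J}L_j(h,\dots,h)\Bigr\|
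\le\omega^{-c_J}\|h\|_V^J+\omega^{k/4}+e^{-2b^2}.
\end{equation}
\end{Lemma}

\section{Proofs}\label{s:proofs}

\subsection{Proof of Lemma~\ref{cancel}}

Let $\kappa:\C\to[0,1]$ be $1$-Lipschitz, equal to $1$ on $A_{k+3}$ and to $0$ outside $A_{k+4}$. For $z\in A_{k+2}$ put
\[
a(z,\zeta)=\kappa(\zeta)+\frac{\db\kappa(\zeta)}{z-\zeta}.
\]
This kernel is holomorphic in $z$ and bounded by $2$. For entire $g$, apply the Cauchy--Pompeiu formula to $\zeta\mapsto\kappa(\zeta)g(\zeta)e^{(z-\zeta)\bar\zeta}$. Integrating in $\zeta$, we get
\begin{equation}\label{BA}
g(z)=\frac1\pi\int g(\zeta)\,e^{(z-\zeta)\bar\zeta}\,a(z,\zeta)\qquad(z\in A_{k+2}).
\end{equation}
With a standard complex white noise $W$ define
\begin{align*}
h(z)&=\frac{\sqrt\varepsilon}{\pi}\int a(z,\zeta)\,e^{z\bar\zeta-|\zeta|^2/2}\,dW(\zeta)&&(z\in A_{k+2}),\\
h(w)&=\frac1{\sqrt\varepsilon}\int_{A_{k+4}}e^{w\bar\zeta-|\zeta|^2/2}\,dW(\zeta)&&(w\in B_{k+2}).
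\end{align*}
Formula (\ref{BA}) with $g(\zeta)=e^{\zeta\bar w}$ gives the required covariance.

Next, $|e^{z\bar\zeta-|\zeta|^2/2}|^2e^{-|z|^2}=e^{-|z-\zeta|^2}$. Hence $\E|h^*(z)|^2\le4\varepsilon/\pi$ on $A_{k+2}$. Since $\dist(A_{k+4},B_{k+2})\ge b-3k-15$, we also have
\[
\E\int_{B_{k+2}}|h^*|^2=\frac1\varepsilon\int_{A_{k+4}}\int_{B_{k+2}}e^{-|w-\zeta|^2}\le\frac1\varepsilon\,|A_{k+4}|\,\pi\varepsilon^2 .
\]
Thus $h$ is a Gaussian element of $V$ with $\E\|h\|_V^2\le CR^2\varepsilon$. \hfill$\Box$

\subsection{Proof of Lemma~\ref{expand}}

We write the perturbation as a Cameron--Martin vector plus a term that does not move the zeros in $D_1$, and then integrate by parts. There are four steps.

\step{Step 1. Layers on which $F$ is not small}
Put $\sigma=\omega^{3/2}$ and
\[
\Gamma_i=\{i\le\rho\le i+2\sigma\},\qquad i=1,\dots,k.
\]
Each $\Gamma_i$ lies in $B(0,R)$ and within distance $2\sigma$ of the lattice lines. It therefore has a $\sigma$-net $\Lambda_i\subset\Gamma_i$ with at most $CR^2/\sigma$ points. Distinct layers are at distance at least $\frac12$.

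Let $n_i(f)$ be the number of zeros of $f$ in the bounded set $\{\rho>i\}$. It is locally constant on the set of $f\in\cE$ without zeros in $\Gamma_i$. So the set
\[
O_i=\Bigl\{f\in\cE:\ \|f\|_\cE<3\omega^{-1/10},\ \min_{\Gamma_i}|f^*|>\omega/4,\ n_i(f)\ge1\Bigr\}
\]
is open. Fix a smooth $\tau:\mathbb R\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Define
\[
m_i(f)=4\sum_{z\in\Lambda_i}\tau\bigl(\omega^{-2}|f^*(z)|^2\bigr)+4\bigl(1-\tau(\omega^{1/5}\|f\|_\cE^2)\bigr).
\]
Suppose that $m_i(f)<4$. Then $\|f\|_\cE<2\omega^{-1/10}$ and $|f^*|>\omega$ on $\Lambda_i$. By (\ref{lip}), the Lipschitz constant of $|f^*|$ on $B(0,R)$ is at most $C\omega^{-1/4}$. Hence $|f^*|\ge\omega/2$ on $\Gamma_i$. Using (\ref{lip}) once more, we obtain
\begin{equation}\label{ball}
m_i(f)<4,\ \ n_i(f)\ge1\quad\Longrightarrow\quad\{\tilde f:\|\tilde f-f\|_\cE\le\omega^2\}\subset O_i .
\end{equation}

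Now put
\[
v_i=\tau(m_i)\,\mathbf 1_{\{n_i\ge1\}},\qquad \hat v_i=\tau(m_i-1)\,\mathbf 1_{\{n_i\ge1\}},\qquad w_i=v_i\prod_{l<i}(1-v_l).
\]
These functions are smooth on $\cE$, because $n_i$ is locally constant on $\{m_i<4\}$. Their derivatives of order $a$ are bounded by $\omega^{-C_a}$. Moreover, $\hat v_i=1$ wherever $w_i\ne0$.

We have $1-\sum_iw_i=\prod_i(1-v_i)\in[0,1]$. By (\ref{gap}), this product can be positive at $F$ only in one of three cases:
\begin{itemize}
\item $\|F\|_\cE>\omega^{-1/10}$;
\item $F$ has no zero in $B(z_0,b/4)$;
\item every $\Lambda_i$ contains a point with $|F^*|^2<2\omega^2$.
\end{itemize}
By the Gaussian tail bound and (\ref{hole}), the first two cases have total probability at most $e^{-2b^2}$. By (\ref{dens}), the third has probability at most $C_k(R^2\omega^2/\sigma)^k\le\omega^{k/4}$. Thus
\begin{equation}\label{bad}
\E\Bigl(1-\sum_{i=1}^kw_i(F)\Bigr)\le\omega^{k/4}+e^{-2b^2}.
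\end{equation}

\step{Step 2. Division with remainder in the Cameron--Martin space}
Fix $i$ and put $U=D_{i+2\sigma}\supset D_1$. Let $\cU$ be the Banach space of holomorphic $g$ on $U$ with finite norm
\[
\|g\|_\cU=\sup_U|g^*|+\Bigl(\int_U|g^*|^2\Bigr)^{1/2}.
\]
By (\ref{loc}), restriction maps $V$ to $\cU$ with norm at most $C$. Let $\chi$ be $1$ on $\{\rho\le i\}$, $0$ on $\{\rho\ge i+\sigma\}$, and affine in $\rho$ in between. Then $\db\chi$ is supported in $\Gamma_i\cap U$ and bounded by $1/\sigma$.

Let $f\in O_i$. The function $1-\chi$ has compact support, and $\db(f'/f)=\pi X_f$. Therefore $\int\db\chi\cdot f'/f=\pi n_i(f)$. For $g\in\cU$ define
\[
\alpha=\frac1{\pi n_i(f)}\int\db\chi\,\frac gf,\qquad s=\db\chi\,\frac{g-\alpha f'}f,\qquad S(z)=\frac1\pi\int\frac{s(\zeta)}{z-\zeta}.
\]
By the definition of $O_i$ and (\ref{lip}), both $|\alpha|$ and $\sup|s|$ are at most $\omega^{-C}\|g\|_\cU$. The function $S$ is continuous and $\db S=s$. The choice of $\alpha$ gives $\int s=0$. For $|z|\ge2R$ we may therefore subtract $1/z$ from the Cauchy kernel. This yields
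\begin{equation}\label{S}
|S(z)|\le\omega^{-C}\|g\|_\cU\,(1+|z|)^{-2}\qquad(z\in\C).
\end{equation}
Define
\begin{align*}
I_fg&=\chi g+\alpha(1-\chi)f'-fS&&\text{on }\C,\\
Q_fg&=S+(1-\chi)\,\frac{g-\alpha f'}f&&\text{on }U.
\end{align*}
The second formula makes sense because, within $U$, the function $1-\chi$ is supported in $\Gamma_i$. Both functions are continuous and are annihilated by $\db$, so they are holomorphic. Directly from the definitions,
\begin{equation}\label{div}
g=I_fg+f\,Q_fg\quad\text{on }U .
\end{equation}
From (\ref{lip}), (\ref{S}) and $\int|f^*|^2(1+|z|)^{-4}\le\|f\|_\cE^2$ we get
\[
\|I_fg\|_H+\sup_U|Q_fg|\le\omega^{-C}\|g\|_\cU .
\]
The linear operators $I_f$ and $Q_f$ depend holomorphically on $f\in O_i$.

We also need to divide by a perturbed function $f+p$. There is an absolute constant $C_0$ such that, for $\|p\|_V<\omega^{C_0}$, the operator $g\mapsto p\,Q_fg$ has norm at most $\frac12$ on $\cU$. For $h\in V$ put
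\[
g=(1+pQ_f)^{-1}h,\qquad u(f,p)h=I_fg,\qquad r=Q_fg .
\]
Then (\ref{div}) gives
\begin{equation}\label{div2}
h=u(f,p)h+(f+p)\,r\quad\text{on }U,
\end{equation}
where $r$ is holomorphic and $\sup_U|r|\le\omega^{-C}\|h\|_V$.

The map $u$ takes values in the bounded operators from $V$ to $H$. It is holomorphic and bounded by $\omega^{-C}$ on $O_i\times\{\|p\|_V<\omega^{C_0}\}$. Put $\hat u(f,p)=\hat v_i(f)u(f,p)$, extended by zero outside $O_i$. By (\ref{ball}) and Cauchy's estimates, $\hat u$ is smooth on $\cE\times\{\|p\|_V<\frac12\omega^{C_0}\}$, and its derivatives of order $a$ are bounded by $\omega^{-C_a}$.

\step{Step 3. Repeated integration by parts}
Fix $h$ with $\|h\|_V<\frac14\omega^{C_0}$. For $\lambda\in[0,1]$ put $u_\lambda=\hat u(F,\lambda h)h$ and define
\[
G_0(\lambda)=w_i(F),\qquad G_{j+1}(\lambda)=\partial_\lambda G_j(\lambda)+\cD^*\bigl(G_j(\lambda)u_\lambda\bigr).
\]
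By fact (c) of Section~\ref{s:mal}, the $a$th Malliavin derivative of $\partial_\lambda^lu_\lambda$ is bounded pointwise by $\omega^{-C_{a,l}}\|h\|_V^{l+1}$. Fact (a), the Leibniz rule and induction on $j$ show that $G_j$ is a smooth function of $\lambda$ with values in each $\mathbb D^a$, and that
\begin{equation}\label{G}
\|\partial_\lambda^lG_j(\lambda)\|_{\mathbb D^a}\le\omega^{-C_{j,l,a}}\|h\|_V^{j+l}.
\end{equation}
Only finitely many triples $(j,l,a)$, determined by $J$, are needed.

Each $\partial_\lambda^lu_\lambda|_{\lambda=0}$ is a bounded $(l+1)$-linear expression evaluated at $(h,\dots,h)$. The same induction therefore shows that $G_j(0)$ is the value at $(h,\dots,h)$ of a real $j$-linear map $V^j\to L^2$. This map does not depend on $h$ and has norm at most $\omega^{-C_j}$. By fact (b), $G_j(\lambda)=0$ a.s.\ on $\{w_i(F)=0\}$.

For a bounded measurable function $\varphi$ of the pattern in $D_1$ put
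\[
e_j(\lambda)=\E\bigl[\varphi(X_{F+\lambda h}|_{D_1})\,G_j(\lambda)\bigr].
\]
We claim that
\begin{equation}\label{ibp}
e_j(\lambda)-e_j(0)=\int_0^\lambda e_{j+1}(t)\,dt .
\end{equation}
Both sides are integrals of $\varphi$ against finite signed measures. By the monotone class theorem we may assume that
\[
\varphi(\nu)=\Phi\Bigl(\int\psi_1\,d\nu,\dots,\int\psi_q\,d\nu\Bigr),
\]
with real $\psi_l\in C_c^\infty(D_1)$ and $\Phi$ smooth with bounded derivatives. Recall that $\int\psi\,dX_g=\frac1{4\pi}\int\Delta\psi\,\log|g|^2$. For $\eta>0$ let $\varphi^\eta(g)$ be obtained by replacing $\log|g|^2$ with $\log(|g|^2+\eta)$. This is a smooth function of $g$ with bounded derivatives.

Put $g=F+\lambda h$. Almost surely on $\{G_j(\lambda)\ne0\}$ we have $\hat v_i(F)=1$, so (\ref{div2}) reads $h=u_\lambda+gr$ on $D_1$. Hence, on this event,
\[
\partial_\lambda\varphi^\eta(g)=\langle\cD\varphi^\eta(g),u_\lambda\rangle+\mathcal R_\eta,
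\]
where
\[
\mathcal R_\eta=\sum_l\partial_l\Phi\cdot\frac1{2\pi}\int\Delta\psi_l\,\operatorname{Re}r\,\frac{|g|^2}{|g|^2+\eta}.
\]
Almost surely $g\ne0$ almost everywhere. Also $\int\Delta\psi_l\operatorname{Re}r=0$, since $\operatorname{Re}r$ is harmonic. Thus $\mathcal R_\eta\to0$ boundedly as $\eta\to0$. By the duality of $\cD$ and $\cD^*$,
\[
\frac d{d\lambda}\E\bigl[\varphi^\eta(g)G_j(\lambda)\bigr]=\E\bigl[\varphi^\eta(g)G_{j+1}(\lambda)\bigr]+\E\bigl[\mathcal R_\eta G_j(\lambda)\bigr].
\]
Integrating in $\lambda$ and letting $\eta\to0$ proves (\ref{ibp}) by dominated convergence.

\step{Step 4. Taylor expansion}
Iterating (\ref{ibp}) and using (\ref{G}), we find for $|\varphi|\le1$ that
\[
\Bigl|\E\bigl[\varphi(X_{F+h}|_{D_1})w_i(F)\bigr]-\sum_{j<J}\frac1{j!}\E\bigl[\varphi(X|_{D_1})G_j(0)\bigr]\Bigr|\le\omega^{-C_J}\|h\|_V^J .
\]
Sum over $i=1,\dots,k$ and use (\ref{bad}). The multilinear maps behind $G_j(0)$ define maps $L_j$, independent of $\varphi$, with norms at most $\omega^{-C_J}$ after enlarging $C_J$. This proves (\ref{exp}) for $\|h\|_V<\frac14\omega^{C_0}$.

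For all other $h$, the left-hand side of (\ref{exp}) is at most $1+\omega^{-C_J}\sum_{j<J}\|h\|_V^j$. This is at most $\omega^{-c_J}\|h\|_V^J$ if $c_J$ is large enough in terms of $J$ and $C_0$. \hfill$\Box$

\subsection{Proof of Theorem~\ref{main}}

Given $\gamma$, choose in turn an integer $J\ge24/\gamma$, the number $\theta=1/(20(c_J+J))$, and an integer $k\ge1/\theta$. By stationarity and monotonicity we may assume that $A$ and $B$ are as in Section~\ref{s:set}. It suffices to bound $\beta_X(A_1,B_1)$.

\step{Step 1. A family of Gaussian fields}
Let $h,h'$ be copies of the field in Lemma~\ref{cancel}, with $F,h,h'$ independent. Let $\iota$ change the sign of a function on $B_{k+2}$ and leave it unchanged on $A_{k+2}$. For real $t,s$ with $|t-1|\le s$ put
\[
x=\frac{s+t-1}2,\qquad y=\frac{s-t+1}2,\qquad F_{t,s}=F+\sqrt x\,h+\sqrt y\,\iota h'.
\]
This is a circularly symmetric Gaussian field. Its covariances on $A_1\times A_1$ and on $B_1\times B_1$ depend only on $x+y=s$. Its covariance on $A_1\times B_1$ is $(1+x-y)e^{z\bar w}=t\,e^{z\bar w}$.

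Let $P(t,s)$ be the joint law of the zeros of $F_{t,s}$ in $A_1$ and in $B_1$. Its marginals $P_A(s)$ and $P_B(s)$ do not depend on $t$. Put
\[
\Theta(t,s)=P(t,s)-P_A(s)\otimes P_B(s).
\]
Then $\|\Theta(1,0)\|=2\beta_X(A_1,B_1)$. For $|t|\le s-1$ we have
\begin{equation}\label{sym}
\|\Theta(t,s)\|\le2,\qquad\Theta(0,s)=0,\qquad\Theta(-t,s)=\Theta(t,s).
\end{equation}
The second relation holds because the two parts of $F_{0,s}$ are independent. The third holds because $\iota F_{t,s}$ has the law of $F_{-t,s}$ and the zeros of $F_{t,s}$.

\step{Step 2. Polynomial approximation}
Put $T=\varepsilon^{-1}e^{-\gamma b^2/4}$, so that $T\ge4$ for large $b$. Let $|t-1|\le s\le T$. Apply Lemma~\ref{expand} conditionally on $p=\sqrt x\,h+\sqrt y\,\iota h'$ and take expectations.

In the multilinear expansion of $\E L_j(p,\dots,p)$, terms with an odd number of entries $h$, or of entries $h'$, vanish by symmetry. So $\sum_{j<J}\E L_j(p,\dots,p)$ is a polynomial $\Pi(t,s)$ of degree at most $J/2$, whose coefficients are signed measures.

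Since $p$ is Gaussian, Lemma~\ref{cancel} gives
\[
\E\|p\|_V^J\le C_J(TR^2\varepsilon)^{J/2}\le C_JR^Je^{-3b^2}.
\]
Our choice of $\theta$ and $k$ gives $\omega^{-c_J}R^J\le e^{b^2}$ and $\omega^{k/4}\le e^{-2b^2}$. Hence
\[
\|P(t,s)-\Pi(t,s)\|\le\eta:=(C_J+2)e^{-2b^2}\le1 .
\]
The marginals of $\Pi(1,s)$ approximate $P_A(s)$ and $P_B(s)$ within $\eta$ for $0\le s\le T$. Their product approximates $P_A(s)\otimes P_B(s)$ within $3\eta$.

Fix a real measurable $\varphi$ with $|\varphi|\le1$. We have shown that there is a real polynomial $q$ of degree at most $J$ with
\begin{equation}\label{poly}
\Bigl|\int\varphi\,d\Theta(t,s)-q(t,s)\Bigr|\le4\eta\qquad\text{for }|t-1|\le s\le T .
\end{equation}

\step{Step 3. Extrapolation}
Write $q(t,s)=\sum_{j+l\le J}q_{jl}(t/T)^j(s/T)^l$. On the rectangle $|t|\le T/4$, $T/2\le s\le T$, both (\ref{sym}) and (\ref{poly}) apply. There we have
\[
|q(t,s)|\le6,\qquad|q(0,s)|\le4\eta,\qquad|q(t,s)-q(-t,s)|\le8\eta .
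\]
In the variables $t/T$ and $s/T$ the rectangle is fixed. All norms on polynomials of degree at most $J$ are equivalent. Hence $|q_{jl}|\le C_J$ for all $j,l$, and $|q_{0l}|+|q_{1l}|\le C_J\eta$. It follows that
\[
|q(1,0)|\le\sum_j|q_{j0}|\,T^{-j}\le C_J(\eta+T^{-2}),
\]
with a larger $C_J$. Apply (\ref{poly}) at $(1,0)$ and take the supremum over $\varphi$. We obtain
\[
\beta_X(A_1,B_1)\le C_J\Bigl(e^{-2b^2}+e^{-(b-3k-15)^2+\gamma b^2/2}\Bigr)\le e^{-(1-\gamma)b^2}
\]
for large $b$. This proves (i).

\step{Step 4. The lower bound}
Off the diagonal, (\ref{two}) has the density
\[
\frac1{\pi^2}\sum_{j\ge1}(j^2x^2-4jx+2)\,e^{-jx},\qquad x=|z-w|^2 .
\]
For $x\ge4$ all terms are positive, so the density is at least $2\pi^{-2}e^{-x}$.

Fix a smooth $\psi\ge0$, not identically zero, supported in $B(0,\frac14)$. Let $\psi_1,\psi_2$ be its translates centred at $a-\frac14$ and $a+b+\frac12$. They are supported in $K_a$ and $K_{a+b}^c$, respectively. For $b\ge2$,
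\[
\Cov\Bigl(\int\psi_1\,dX,\int\psi_2\,dX\Bigr)\ge c\,e^{-(b+2)^2}.
\]
Both statistics have all moments, and these do not depend on $a$ or $b$. By (\ref{cov}),
\[
\beta_X(K_a,K^c_{a+b})\ge c_p\exp\Bigl\{-\frac p{p-2}(b+2)^2\Bigr\}\qquad\text{for every }p>2.
\]
Taking $p$ large proves (ii). \hfill$\Box$

\subsection{Proof of Corollary~\ref{area}}

Take $\theta$ and $b_0$ from Theorem~\ref{main} with $\gamma=\frac12$, and put $c=\min\{\theta,\frac12\}$. If $b\ge b_0$ and $\diam A\le e^{\theta b^2}$, the theorem gives (\ref{arealaw}). In the remaining cases the right-hand side of (\ref{arealaw}) is at least $1$, provided $C\ge e^{cb_0^2}$.

By (\ref{arealaw}), we may take $\beta^*(b)=\beta^{**}(b)=C'e^{-cb^2/2}$, which gives Condition $\beta(\delta)$. Letting $b\to\infty$ shows that a tail event is independent of $X|_{K_a}$ for every $a$. It is therefore trivial.

Finally, apply (\ref{arealaw}) successively to $A_j$ and $\bigcup_{l>j}A_l$. This bounds the distance between the joint law of the $X|_{A_j}$ and the product of their laws. A maximal coupling gives (ii). \hfill$\Box$

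\section{Examples}\label{s:ex}

We now attach marks $M_n$ in a Polish space to the zeros $X_n$ and write $X_M=\sum_n\delta_{(X_n,M_n)}$.

\subsection{Marks computed from the neighbouring zeros}

Let $M_n=\mathsf m(X-X_n)$ for a measurable function $\mathsf m$. Suppose there is a measurable radius $\varrho(X-X_n)$ with the following property. For every $r$, the event $\{\varrho\le r\}$ and the value of $\mathsf m$ on this event are determined by the points in $B(0,r)$. Assume that
\begin{equation}\label{stab}
\E\,\#\{n:X_n\in[0,1]^2,\ \varrho(X-X_n)>r\}\le Ce^{-cr^2}.
\end{equation}
In this subsection the constants may depend on the marking.

Condition (\ref{stab}) holds for the distance and the direction to the nearest neighbour. Indeed, if a point of $[0,1]^2$ has no neighbour within distance $r\ge8$, then $B(r/2,r/4)$ is empty. So (\ref{stab}) follows from (\ref{hole}) and the Cauchy--Schwarz inequality.

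\begin{Cor}\label{marks}
Under {\rm(\ref{stab})} we have $\beta_{X_M}(K_a,K^c_{a+b})\le Ca\,e^{-cb^2}$ for $a,b\ge\frac12$. In particular, $X_M$ satisfies Condition $\beta(\delta)$ for every $\delta>0$.
\end{Cor}

\begin{proof}
Replace the mark of a point in $K_a$ by a fixed value if its radius exceeds $b/3$. Do the same for a point outside $K_{a+b}$ if its radius exceeds half its distance from $K_{a+2b/3}$. The two modified patterns are functions of $X$ on $K_{a+b/3}$ and on $K^c_{a+2b/3}$, respectively.

By (\ref{stab}) and stationarity, the probability that any mark is replaced is at most $Ca^2e^{-cb^2}$, with new constants. The replacement changes the mixing coefficient by at most three times this probability. So (\ref{arealaw}) gives $\beta_{X_M}(K_a,K^c_{a+b})\le Ca^2e^{-cb^2}$. Since $\beta\le\sqrt\beta$, the claim follows.
\end{proof}

The rates in Corollary~\ref{marks} meet the hypotheses of Theorems 3.1 and 3.5 in \cite{HLS}. Hence the empirical Palm mark probabilities of any $\ell$ Borel sets are jointly asymptotically normal, along every increasing sequence of convex windows with diverging inball radii. The smoothed covariance estimator of \cite{HLS} is mean-square consistent under the bandwidth conditions given there. If the limiting covariance matrix is invertible, the resulting test statistic converges in distribution to $\chi^2_\ell$.

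\subsection{Geostatistical marks}

Let $M_n=M(X_n)$ for a stationary measurable random field $M$ independent of $X$. By \cite[Lemma 5.1]{HLS}, $\beta_{X_M}(A,B)\le\beta_X(A,B)+\beta_M(A,B)$, where $\beta_M$ is the coefficient of the field. By (\ref{arealaw}), $X_M$ satisfies Condition $\beta(\delta)$ whenever the mixing rates of $M$ satisfy its two decay requirements.

\subsection{Gradient marks}

Marks that are computed from $F$ itself can behave quite differently.

\begin{Prop}
Let $M_n=|F'(X_n)|e^{-|X_n|^2/2}$. For every bounded Borel set $K$, the stationary MPP $X_M$ is a.s.\ determined by its restriction to $K^c$. In particular, $X_M$ is not $\beta$-mixing.
\end{Prop}

\begin{proof}
Let $\tilde F$ be a conditionally independent copy of $F$, given the marked pattern in $K^c$. Both functions have order $2$, and they have the same zeros outside $K$. By Hadamard's theorem, $\tilde F/F$ is a rational function times $e^p$, where $p$ is a polynomial. Near infinity we therefore have
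\[
\log|\tilde F/F|=\operatorname{Re}p(z)+n\log|z|+\operatorname{Re}\sum_{j\ge0}a_jz^{-j}
\]
for an integer $n$. The left-hand side vanishes at every zero of $F$ outside $K$, since there $\tilde F/F=\tilde F'/F'$ and the marks agree.

If the expansion were not identically zero, its leading term would keep it away from zero in the far part of some sector. But by (\ref{hole}) and the Borel--Cantelli lemma, a.s.\ every sector contains infinitely many zeros of $F$. So $|\tilde F/F|=1$ near infinity, and $\tilde F/F$ is a constant of modulus one.

The two conditionally independent marked patterns thus coincide a.s., which proves the first assertion. It follows that $\beta_{X_M}(K_a,K^c_{a+b})$ is positive and does not depend on $b$.
\end{proof}

\end{document}
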